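\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\def\RR{{\mathbb R}}
\def\SSphere{{\mathbb S}}
\def\Ric{{\rm Ric}}
\def\Vol{{\rm Vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\def\bproof{\noindent{\bf Proof.\;}}
\def\eproof{\hfill$\square$\medskip}

\begin{document}
\title{A short proof of compactness for a fully nonlinear Yamabe problem
with Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Nguyen proved that, on a closed manifold not conformal to the round
sphere, the solutions of a fully nonlinear Yamabe equation obeying a given
lower Ricci bound form a compact set. We give a short proof of their theorem.
Volume comparison is applied to the blow-up sequence itself, and the bubble
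supplies the Euclidean volume growth that earlier proofs extract from the
asymptotics of a singular limit. The argument uses no barriers and no degenerate
equation, and it is the same for all cones.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension
$n\ge3$, with Ricci curvature $\Ric_g$, scalar curvature $R_g$ and Schouten
tensor
\[
A_g=\frac1{n-2}\Big(\Ric_g-\frac{R_g}{2(n-1)}\,g\Big).
\]
We write $\lambda(A_g)\in\RR^n$ for the eigenvalues of $g^{-1}A_g$. Fix a pair
$(f,\Gamma)$ with the following properties:
\begin{align}
&\Gamma\subset\RR^n\text{ is an open, convex, symmetric cone with vertex }0,
  \label{S1}\\
&\{\lambda:\min\nolimits_j\lambda_j>0\}\subset\Gamma\subset
  \{\lambda:\textstyle\sum_j\lambda_j>0\},\label{S2}\\
&f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)
  \text{ is symmetric, concave and $1$-homogeneous},\label{S3}\\
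&f>0\text{ and }\partial f/\partial\lambda_j>0\text{ in }\Gamma
  \text{ for all }j,\qquad f|_{\partial\Gamma}=0.\label{S4}
\end{align}
The main examples are $(\sigma_k^{1/k},\Gamma_k)$, where $\sigma_k$ is the $k$-th
elementary symmetric function and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$.
For $u>0$ put $g_u=u^{\frac4{n-2}}g$. Then
\begin{equation}\label{Change}
A_{g_u}=A_g-\frac2{n-2}\frac{\nabla_g^2u}{u}
+\frac{2n}{(n-2)^2}\frac{du\otimes du}{u^2}
-\frac2{(n-2)^2}\frac{|du|_g^2}{u^2}\,g.
\end{equation}
Given a smooth function $\psi>0$, the fully nonlinear Yamabe equation is
\begin{equation}\label{Eq}
f(\lambda(A_{g_u}))=\psi,\qquad\lambda(A_{g_u})\in\Gamma\quad\text{on }M.
\end{equation}

\begin{problem}\label{Prob}
Suppose that $(M,g)$ is not conformally equivalent to the standard sphere. Is the
set of positive solutions of \eqref{Eq} compact?
\end{problem}

For $f=\sigma_1$ and constant $\psi$ this is the compactness question for the
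Yamabe equation. The answer is yes for $n\le24$, given the positive mass theorem
\cite{KMS}, and no in general for $n\ge25$ \cite{Brendle,BM}. For constant $\psi$,
the locally conformally flat case was settled in \cite{LiLi03,LiLi05}. Li and
Nguyen \cite[Theorem 1.3]{LN} showed that, in every dimension and for every
$(f,\Gamma)$, compactness can fail only if the Ricci curvature is unbounded below.

\begin{theorem}[Li--Nguyen]\label{Thm:Main}
Assume \eqref{S1}--\eqref{S4}, and suppose that $(M,g)$ is not conformally
equivalent to the standard sphere. Let $\psi>0$ be smooth and let $\alpha\ge0$.
Denote by $\mathfrak S_\alpha$ the set of positive solutions $u\in C^2(M)$ of
\eqref{Eq} with $\Ric_{g_u}\ge-(n-1)\alpha^2g_u$. Then there is a constant
$C=C(M,g,f,\Gamma,\psi,\alpha)$ such that
\[
\|\ln u\|_{C^5(M)}\le C\quad\text{for every }u\in\mathfrak S_\alpha.
\]
\end{theorem}

For $\Gamma=\Gamma_k$ with $k\ge\frac n2$, every solution has $\Ric_{g_u}\ge0$
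\cite{GVW}, so the theorem answers Problem \ref{Prob} in that range.

The purpose of this paper is to give a simpler proof of Theorem \ref{Thm:Main}.
The closest earlier arguments are the following.
\begin{enumerate}[(i)]
\item The case $\Gamma=\Gamma_k$, $k>\frac n2$, is due to Gursky and Viaclovsky
\cite{GV07}, with a stronger result by Trudinger and Wang \cite{TW09}. The case
$k=\frac n2$ was treated in \cite{TW10}. In \cite{GV07,TW09} one finds a singular
limit $v$ of normalized conformal factors and shows that it grows like $d_g^{2-n}$
at its singular points. The ends of $g_v$ then have Euclidean volume growth, and
the Bishop--Gromov theorem forces $g_v$ to be Euclidean.

\item The two proofs in \cite{LN} are, to our knowledge, the only ones that cover
the full theorem. Both determine the asymptotics of $v$, which solves the
degenerate equation $\lambda(A_{g_v})\in\partial\Gamma$. This takes a symmetry
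theorem for that equation and a division into two cases according to $\Gamma$. One
case needs a family of sub-solutions. The other needs a family of super-solutions
and the isoperimetric inequality of B\'erard, Besson and Gallot.

\item For $k>\frac n2$ and constant $\psi$, Lai \cite{Lai} recently completed the
maximal volume approach of \cite{GV04}. His argument relies on \cite{TW09} and on
the Aubin--Schoen theorem.
\end{enumerate}

Our proof does not examine $v$ near its singular point at all. Suppose that a
sequence of solution metrics $g_i$ blows up, so that a round bubble forms at a
point $x_\infty$. Seen from any point $p\ne x_\infty$, the bubble looks like a
sphere seen from its missing pole. Hence a $g_i$-ball about $p$ of small fixed
radius has almost Euclidean volume. The Bishop--Gromov inequality carries this
down to \emph{every} smaller scale, in particular to the scale at which $v$
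appears. It follows that $g_v$ is flat. We do not need to know that $g_v$ is
complete: the universal cover of $M$ has no room for two bubbles, so $M$ is simply
connected, and Kuiper's theorem finishes the proof.

Several ingredients are borrowed. As in \cite{TW10,LN}, the bubble is produced by
the local estimates and the Liouville theorem for \eqref{Eq}. These are the only
results specific to the equation that we use. The observation that the Ricci bound
makes the complement of a bubble small, and so excludes a second bubble, is from
\cite{LN}, where it is derived from a version of Hawking's theorem. We obtain it
by the argument of Myers \cite{Myers}. The reduction to an upper bound for $u$
also follows \cite{LN}. The use of the volume of small balls to show that a
$C^{1,1}$ limit is smooth is from \cite[Section 7.6]{GV07} and
\cite[Section 3.3]{TW09}. The new points are the volume bound in Proposition
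\ref{Prop:Bubble}(b) and the way of concluding from local flatness alone.

Section \ref{Sec:Prelim} states the known results that we use and proves a
comparison result for bubbles. Theorem \ref{Thm:Main} is proved in Section
\ref{Sec:Main}.

\section{Preliminary}\label{Sec:Prelim}

For a metric $h$, we denote by $V_h(p,r)$ the $h$-volume of the geodesic ball
$B_h(p,r)$. The volume of the Euclidean unit ball is $\omega_n$.

\subsection{Known results}

\begin{enumerate}[(A)]
\item \emph{Local estimates} (\cite[Theorem 1.10]{Li09} and
\cite[Theorem 1.20]{LiLi03}; see also \cite{Chen}). Let $h$ be a smooth metric and
$\varphi>0$ a smooth function on $\overline B_2\subset\RR^n$. Suppose that
$w\in C^2(B_2)$ satisfies $0<w\le b$, $\lambda(A_{h_w})\in\Gamma$ and
$f(\lambda(A_{h_w}))=\varphi$. Then $w$ is smooth by elliptic regularity, and
\[
|\nabla\ln w|+|\nabla^2\ln w|\le C\quad\text{in }B_1.
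\]
Here $C$ depends only on $(f,\Gamma)$, $b$, and bounds for $h$, $h^{-1}$,
$\varphi$, $\varphi^{-1}$ and finitely many of their derivatives.

If in addition $w(0)\ge1/b$, then in $B_1$ the vector $\lambda(A_{h_w})$ is bounded
and, by \eqref{S4}, stays in a compact subset of $\Gamma$. The Evans--Krylov and
Schauder estimates \cite{GT} then bound $\ln w$ in $C^m(B_{1/2})$ for each $m$.

\item \emph{Liouville theorem} \cite[Theorem 1.3]{LiLi05}. Let $w\in C^2(\RR^n)$ be
positive, and suppose that $h=w^{\frac4{n-2}}g_{\rm flat}$ satisfies
$\lambda(A_h)\in\Gamma$ and $f(\lambda(A_h))\equiv{\rm const}>0$. Then
$w=a(1+b|x-\bar x|^2)^{-\frac{n-2}2}$ with $a,b>0$ and $\bar x\in\RR^n$. Thus
$(\RR^n,h)$ is isometric to a round sphere with one point removed.

\item \emph{Bishop--Gromov inequality} \cite{Chavel}. Let $V_\alpha(r)$ be the
volume of a ball of radius $r$ in the simply connected space form of curvature
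$-\alpha^2$. If $h$ is complete and $\Ric_h\ge-(n-1)\alpha^2h$, then
$V_h(p,r)/V_\alpha(r)$ is non-increasing in $r$.

\item \emph{Volume of small balls} \cite{Gray}. For any smooth metric $h$, with
curvatures evaluated at $p$,
\[
\frac{V_h(p,t)}{\omega_nt^n}=1-\frac{R\,t^2}{6(n+2)}
+\frac{8|\Ric|^2-3|{\rm Rm}|^2+5R^2-18\Delta R}{360(n+2)(n+4)}\,t^4+O(t^6).
\]

\item \emph{Conformal flatness.} By the Weyl--Schouten theorem
\cite[Chapter 7]{Lee}, a metric is locally conformally flat if and only if its
Weyl tensor ($n\ge4$) or its Cotton tensor ($n=3$) vanishes. By Kuiper's theorem
\cite{Kuiper}, a closed, simply connected, locally conformally flat manifold is
conformally equivalent to the standard sphere.
\end{enumerate}

\subsection{A comparison result for bubbles}

Let $S$ and $N$ be the poles of the unit sphere $(\SSphere^n,g_{\rm can})$. Write
$|z|$ for the distance from $S$ to $z$, and put $D_s=\{|z|\le s\}$.

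Let $h_i$ be a sequence of smooth metrics on a connected $n$-manifold $X$. A
\emph{bubble} of radius $\rho>0$ is a sequence of maps $\Phi_i$, from subsets of
$\SSphere^n$ to $X$, such that for each $s\in(0,\pi)$ the map $\Phi_i$ embeds $D_s$
smoothly in $X$ for large $i$, and
\[
\Phi_i^*h_i\to\rho^2g_{\rm can}\quad\text{in }C^2(D_s).
\]
A sequence of points $p_i\in X$ \emph{escapes} from the bubble if, for each
$s\in(0,\pi)$, we have $p_i\notin\Phi_i(D_s)$ for large $i$.

\begin{proposition}\label{Prop:Bubble}
Suppose that the metrics $h_i$ are complete, satisfy
$\Ric_{h_i}\ge-(n-1)\alpha^2h_i$, and have a bubble $\Phi_i$.
\begin{enumerate}[(a)]
\item If $p_i$ and $q_i$ escape from $\Phi_i$, then $d_{h_i}(p_i,q_i)\to0$.
\item If $p_i$ escapes from $\Phi_i$, then for any positive numbers $\tau_i\to0$,
\[
\liminf_{i\to\infty}\frac{V_{h_i}(p_i,\tau_i)}{\omega_n\tau_i^n}\ge1.
\]
\item There is no bubble $\Phi_i'$ such that $\Phi_i'(z)$ escapes from $\Phi_i$ for
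every $z\ne N$.
\end{enumerate}
\end{proposition}

\bproof Multiplying all the $h_i$ by one constant, and changing $\alpha$
accordingly, we may assume that $\rho=1$. Let $p_i$ escape, and let
$\gamma_i:[0,\ell_i]\to X$ be a unit speed minimizing geodesic from $\Phi_i(S)$ to
$p_i$. For fixed $s<\pi$ and large $i$, let $t_i(s)$ be the first time at which
$\gamma_i$ meets $\Phi_i(\partial D_s)$. Up to that time $\gamma_i$ lies in
$\Phi_i(D_s)$, so
\begin{equation}\label{Exit}
t_i(s)\ge s-o(1)\quad\text{as }i\to\infty.
\end{equation}
Hence $\liminf\ell_i\ge\pi$, and the functions
$k_i=\frac1{n-1}\Ric_{h_i}(\gamma_i',\gamma_i')\ge-\alpha^2$ converge to $1$
pointwise on $[0,\pi)$.

We claim that $\ell_i\to\pi$. If not, then along a subsequence $\ell_i\ge\ell$ for
some $\ell>\pi$. Decreasing $\ell$, we may assume that
$(1+\alpha^2)(\ell-\pi)^2\le1$. Put $\eta(t)=\sin(\pi t/\ell)$, so that
$0\le\eta(t)\le\ell-t$ on $[0,\ell]$. Since $\gamma_i|_{[0,\ell]}$ is minimizing,
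the second variation formula gives
\[
\int_0^\ell k_i\,\eta^2\,dt\le\int_0^\ell(\eta')^2\,dt=\frac{\pi^2}{2\ell}.
\]
By Fatou's lemma and $\int_0^\ell\eta^2\,dt=\ell/2$,
\[
\frac\pi2>\frac{\pi^2}{2\ell}
\ge\frac\ell2-(1+\alpha^2)\int_\pi^\ell(\ell-t)^2\,dt
\ge\frac\ell2-\frac{\ell-\pi}3>\frac\pi2.
\]
This contradiction proves the claim.

Now fix $s<\pi$ and let $z\in D_s$. We join $p_i$ to $\Phi_i(z)$ as follows. First
go back along $\gamma_i$ to the point $\gamma_i(t_i(s))\in\Phi_i(\partial D_s)$. By
\eqref{Exit} and the claim, this has length at most $\pi-s+o(1)$. Then follow the
image under $\Phi_i$ of an arc in $\partial D_s$, of length at most $\pi\sin s$,
and of a meridian arc, of length $s-|z|$. We obtain
\begin{equation}\label{Dist}
d_{h_i}(p_i,\Phi_i(z))\le\pi-|z|+\pi\sin s+o(1),
\quad\text{uniformly in }z\in D_s.
\end{equation}

(a) Apply \eqref{Dist} to $p_i$ and to $q_i$, with the same $z\in\partial D_s$, and
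let $s\to\pi$.

(b) Fix $r\in(0,\pi)$, and let $K$ be a compact subset of $\{\pi-r<|z|<\pi\}$, the
punctured ball of radius $r$ about $N$. Taking $s$ close to $\pi$ in \eqref{Dist},
we see that $\Phi_i(K)\subset B_{h_i}(p_i,r)$ for large $i$. As $K$ is arbitrary,
$\liminf V_{h_i}(p_i,r)\ge\Vol_{g_{\rm can}}(D_r)$. By (C),
\[
\liminf_{i\to\infty}\frac{V_{h_i}(p_i,\tau_i)}{V_\alpha(\tau_i)}
\ge\liminf_{i\to\infty}\frac{V_{h_i}(p_i,r)}{V_\alpha(r)}
\ge\frac{\Vol_{g_{\rm can}}(D_r)}{V_\alpha(r)}.
\]
Both $V_\alpha(r)$ and $\Vol_{g_{\rm can}}(D_r)$ are asymptotic to $\omega_nr^n$ as
$r\to0$. Letting $r\to0$ therefore gives (b).

(c) Suppose that such a bubble exists, with radius $\rho'$, and take $|z|=1$. As in
\eqref{Exit}, $d_{h_i}(\Phi_i'(S),\Phi_i'(z))\ge\rho'-o(1)$. This contradicts (a).
\eproof

\section{Proof of Theorem \ref{Thm:Main}}\label{Sec:Main}

We may assume that $\mathfrak S_\alpha$ is non-empty. It is enough to prove that
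\begin{equation}\label{Max}
\sup_{u\in\mathfrak S_\alpha}\max_Mu<\infty.
\end{equation}
Indeed, \eqref{Max} and (A) bound $|\nabla\ln u|$, so $\max_Mu\le C\min_Mu$ for all
$u\in\mathfrak S_\alpha$. Fix one $u_0\in\mathfrak S_\alpha$. At a maximum point of
$u/u_0$, formula \eqref{Change} with background metric $g_{u_0}$ gives
$A_{g_u}\ge A_{g_{u_0}}$. Since $f$ is monotone and homogeneous, it follows that
$\psi\ge(u/u_0)^{-\frac4{n-2}}\psi$ at that point. Thus $\max_Mu\ge\min_Mu_0$. So
$\ln u$ is uniformly bounded, and the $C^5$ estimate follows from the second part
of (A).

Suppose then that $u_i\in\mathfrak S_\alpha$ and $\max_Mu_i\to\infty$, and write
$g_i=g_{u_i}$. We will show that $(M,g)$ is conformally equivalent to the standard
sphere. We say that a bubble $\Phi_i$ \emph{concentrates at} $y\in M$ if
$\Phi_i\to y$ uniformly on each $D_s$, $s<\pi$, with respect to $g$. Bubbles are
found by the usual point selection argument.

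\begin{lemma}\label{Lem:Exist}
Let $K\subset M$ be compact and let $r>0$. If $\max_Ku_i\to\infty$, then a
subsequence of $g_i$ has a bubble which concentrates at a point $y$ with
$d_g(y,K)\le r$.
\end{lemma}

\bproof Let $y_i$ be a maximum point on $M$ of the function
$(r-d_g(\cdot,K))\,u_i^{\frac2{n-2}}$. Put
\[
r_i=\tfrac12\big(r-d_g(y_i,K)\big),\qquad\delta_i=u_i(y_i)^{-\frac2{n-2}}.
\]
The maximum value $2r_i/\delta_i$ tends to infinity. In particular $r_i>0$ and
$\delta_i\to0$. On $B_g(y_i,r_i)$ we have $r-d_g(\cdot,K)\ge r_i$, and therefore
$u_i\le2^{\frac{n-2}2}u_i(y_i)$. Passing to a subsequence, we have $y_i\to y$ with
$d_g(y,K)\le r$.

Identify $T_{y_i}M$ isometrically with $\RR^n$, and set
\[
\Psi_i(x)=\exp_{y_i}(\delta_ix),\qquad w_i=\frac{u_i\circ\Psi_i}{u_i(y_i)},
\qquad\text{so that}\quad
\Psi_i^*g_i=w_i^{\frac4{n-2}}\,\delta_i^{-2}\Psi_i^*g.
\]
We have $\delta_i^{-2}\Psi_i^*g\to g_{\rm flat}$ and $\psi\circ\Psi_i\to\psi(y)$ in
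$C^\infty_{\rm loc}(\RR^n)$. Also $w_i(0)=1$, and $w_i\le2^{\frac{n-2}2}$ on
$\{|x|<r_i/\delta_i\}$. By (A), a subsequence of $\Psi_i^*g_i$ converges in
$C^2_{\rm loc}(\RR^n)$ to a metric $h=w^{\frac4{n-2}}g_{\rm flat}$ with
$\lambda(A_h)\in\overline\Gamma$ and $f(\lambda(A_h))=\psi(y)>0$. By \eqref{S4},
$\lambda(A_h)\in\Gamma$. So (B) provides $\rho>0$ and an isometry
$I:(\SSphere^n\setminus\{N\},\rho^2g_{\rm can})\to(\RR^n,h)$. The maps
$\Psi_i\circ I$ form the required bubble.
\eproof

Apply the lemma with $K=M$. After passing to a subsequence, we have a bubble
$\Phi_i$ concentrating at a point $x_\infty$. Let $\Omega=M\setminus\{x_\infty\}$,
which is connected. Any sequence converging to a point of $\Omega$ escapes from
$\Phi_i$.

\medskip
\noindent\underline{Step 1:} $M$ is simply connected.

Otherwise a small ball about $x_\infty$ has two disjoint lifts to the universal
cover. The lifted metrics are complete and satisfy the same Ricci bound. Lifting
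$\Phi_i$ to each of the two balls gives two bubbles with disjoint images, contrary
to Proposition \ref{Prop:Bubble}(c).

\medskip
\noindent\underline{Step 2:} There are numbers $\epsilon_i\to0$ such that a
subsequence of $\hat g_i=\epsilon_i^{-2}g_i$ converges in $C^1_{\rm loc}(\Omega)$ to
a metric $\hat g=g_v$, where $0<v\in C^{1,1}_{\rm loc}(\Omega)$.

The $u_i$ are uniformly bounded on each compact set $K\subset\Omega$. If they were
not, Lemma \ref{Lem:Exist} with $r<d_g(x_\infty,K)$ would give, along a
subsequence, a second bubble concentrating at a point of $\Omega$. This is again
contrary to Proposition \ref{Prop:Bubble}(c).

Fix $p_0\in\Omega$, and put $v_i=u_i/u_i(p_0)$ and
$\epsilon_i=u_i(p_0)^{\frac2{n-2}}$, so that $\hat g_i=g_{v_i}$. By (A), $\ln v_i$ is
bounded in $C^2_{\rm loc}(\Omega)$. Hence, along a subsequence, $v_i$ converges in
$C^1_{\rm loc}(\Omega)$ to a positive function $v\in C^{1,1}_{\rm loc}(\Omega)$, and
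$\nabla^2v_i\to\nabla^2v$ weakly-$*$ in $L^\infty_{\rm loc}(\Omega)$.

Take $q\in\Omega\setminus\{p_0\}$. Since $v_i\ge\frac12$ on a fixed neighborhood of
$p_0$, the distances $d_{\hat g_i}(p_0,q)$ are bounded away from zero. But
$\epsilon_i\,d_{\hat g_i}(p_0,q)=d_{g_i}(p_0,q)\to0$ by Proposition
\ref{Prop:Bubble}(a). Thus $\epsilon_i\to0$.

\medskip
\noindent\underline{Step 3:} We have $\Ric_{\hat g}\ge0$ almost everywhere in
$\Omega$, and for every $p\in\Omega$,
\begin{equation}\label{Vol}
V_{\hat g}(p,t)\ge\omega_nt^n\quad\text{for all small }t>0.
\end{equation}

By \eqref{Change}, $\Ric_{g_v}$ is an affine function of $\nabla^2v$ whose
coefficients depend continuously on $(x,v,\nabla v)$. So
$\Ric_{\hat g_i}\to\Ric_{\hat g}$ weakly-$*$ in $L^\infty_{\rm loc}(\Omega)$. The
first assertion follows, because
$\Ric_{\hat g_i}\ge-(n-1)\alpha^2\epsilon_i^2\,\hat g_i$.

Let $t$ be so small that $B_{\hat g}(p,t)$ has compact closure in $\Omega$, and let
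$0<t'<t$. Since $\hat g_i\to\hat g$ uniformly on this closure, we have
$B_{\hat g_i}(p,t')\subset B_{\hat g}(p,t)$ for large $i$. Proposition
\ref{Prop:Bubble}(b) with $\tau_i=\epsilon_it'$ now gives
\[
V_{\hat g}(p,t)\ge\liminf_{i\to\infty}V_{\hat g_i}(p,t')
=\liminf_{i\to\infty}\epsilon_i^{-n}\,V_{g_i}(p,\epsilon_it')\ge\omega_n(t')^n.
\]
Letting $t'\to t$, we obtain \eqref{Vol}.

\medskip
\noindent\underline{Step 4:} $\hat g$ is smooth and flat.

By Rademacher's theorem, $\nabla v$ is differentiable at almost every $p\in\Omega$.
At such a point let $w$ be the second order Taylor polynomial of $v$ in a chart.
The metric $g_w$ is smooth near $p$, has the same curvature at $p$ as $\hat g$, and
satisfies $\hat g=(1+o(d_g(p,\cdot)^2))\,g_w$. Hence
$B_{\hat g}(p,t)\subset B_{g_w}(p,t+o(t^3))$ as $t\to0$, and by (D),
\[
V_{\hat g}(p,t)\le(1+o(t^2))\,V_{g_w}(p,t+o(t^3))
=\omega_nt^n\Big(1-\frac{R_{\hat g}(p)}{6(n+2)}\,t^2+o(t^2)\Big).
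\]
Comparing with \eqref{Vol}, we find that $R_{\hat g}\le0$ almost everywhere. As
$\Ric_{\hat g}\ge0$, it follows that $\Ric_{\hat g}=0$ almost everywhere. In
particular $v\in W^{2,\infty}_{\rm loc}(\Omega)$ solves the linear equation
\[
\Delta_gv=\frac{n-2}{4(n-1)}R_g\,v,
\]
and is therefore smooth. So $\hat g$ is a smooth Ricci-flat metric, and (D) becomes
\[
\frac{V_{\hat g}(p,t)}{\omega_nt^n}
=1-\frac{|{\rm Rm}_{\hat g}(p)|^2}{120(n+2)(n+4)}\,t^4+O(t^6).
\]
By \eqref{Vol}, ${\rm Rm}_{\hat g}(p)=0$ for every $p\in\Omega$.

\medskip
\noindent\underline{Step 5:} Conclusion.

By Step 4, the Weyl tensor of $g$ (the Cotton tensor if $n=3$) vanishes on
$\Omega$, and by continuity it vanishes on $M$. By (E) and Step 1, $(M,g)$ is
conformally equivalent to the standard sphere, contrary to hypothesis. This proves
\eqref{Max}, and with it Theorem \ref{Thm:Main}.
\eproof

\end{document}
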